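# Maximal regularity for degenerate operators in the half-space: a short proof by scalar multipliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Negro's theorem on generation, domain characterization and maximal regularity for degenerate operators in the half-space with oblique derivative or Dirichlet boundary conditions. It covers the full range of parameters. It also proves the Neumann theorem of Metafune, Negro and Spina, on which the original proof depends. The main step is an elementary bound for the Green function of an ordinary differential equation. The only harmonic analysis needed for the estimates is the scalar Marcinkiewicz multiplier theorem.

## 1. Introduction

### The theorem

On $\mathbb R^{N+1}_+=\{(x,y):x\in\mathbb R^N,\ y>0\}$ consider
$$
\mathcal L=y^{\alpha_1}\operatorname{Tr}(Q\nabla_x^2)+2y^{\frac{\alpha_1+\alpha_2}2}q\cdot\nabla_x\partial_y+\gamma y^{\alpha_2}\partial_y^2+y^{\frac{\alpha_1+\alpha_2}2-1}d\cdot\nabla_x+cy^{\alpha_2-1}\partial_y-by^{\alpha_2-2}.
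$$
All parameters are real constants. The matrix $A=\begin{pmatrix}Q&q^t\\ q&\gamma\end{pmatrix}$ is symmetric and positive definite, and
$$
\alpha_2<2,\qquad \beta:=\frac{\alpha_1-\alpha_2}2>-1 .
$$
Let $1<p<\infty$, $L^p_m=L^p(\mathbb R^{N+1}_+;y^m\,dx\,dy)$ and $\alpha^\pm=\max(\pm\alpha,0)$.

Put $r=y^{\beta+1}/(\beta+1)$, and let $\tilde\nabla=(\nabla_x,y^{-\beta}\partial_y)$ be the gradient in the variables $(x,r)$. For $w=(w',w_{N+1})$ with $w_{N+1}\ne0$, define
$$
W^{2,p}_w(\alpha_1,\alpha_2,m)=\{u\in W^{2,p}_{\rm loc}:\ u,\ y^{\alpha_1/2}\tilde\nabla u,\ y^{\alpha_1}\tilde\nabla^2u,\ y^{\alpha_1-\beta-1}w\cdot\tilde\nabla u\in L^p_m\}.
$$
This is a Banach space with its natural norm. Let $\mathcal C_w$ consist of the $C_c^\infty$ functions of $(x,r)\in\mathbb R^N\times[0,\infty)$ such that $w\cdot\tilde\nabla u=0$ for small $r$. If $w=0$, replace it by $(0,1)$ in these definitions and in (1) below.

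**Theorem 1** (Negro [N]).

**(a) Oblique condition.** *Let $b=0$ and $w=(d,c+\beta\gamma)$, with $d=0$ if $c+\beta\gamma=0$. Suppose that*
$$
\alpha_1^-<\frac{m+1}p<\frac c\gamma+1-\alpha_2 .
$$
*Then $\mathcal L$ with domain $W^{2,p}_w(\alpha_1,\alpha_2,m)$ generates a bounded analytic semigroup on $L^p_m$ which has maximal regularity. The set $\mathcal C_w$ is a core, and on the domain*
$$
\|y^{\alpha_1}\tilde\nabla^2u\|_{L^p_m}+\|y^{\alpha_1-\beta-1}w\cdot\tilde\nabla u\|_{L^p_m}\le C\|\mathcal Lu\|_{L^p_m}.\tag{1}
$$

**(b) Dirichlet condition.** *Suppose that $\gamma s^2-(c-\gamma)s-b=0$ has real roots $s_1\le s_2$, and that*
$$
s_1+\alpha_1^-<\frac{m+1}p<s_2+2-\alpha_2 .
$$
*Let $w=(d,c+\beta\gamma)-2s_1(q,\gamma)$. Then $\mathcal L$ with domain $y^{-s_1}W^{2,p}_w(\alpha_1,\alpha_2,m-s_1p)$ generates a bounded analytic semigroup on $L^p_m$ which has maximal regularity.*

Maximal regularity means the following. For $1<\tilde p<\infty$, $T<\infty$ and $f\in L^{\tilde p}(0,T;L^p_m)$, the mild solution of $u'-\mathcal Lu=f$, $u(0)=0$, satisfies $u',\mathcal Lu\in L^{\tilde p}(0,T;L^p_m)$.

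**Remark on the definitions.** If $\alpha_1=\alpha_2$ or $w'=0$, our spaces are literally those of [N]. In the remaining case we have corrected two slips in the arXiv text.

- The second normal derivative is $y^{\alpha_1}\partial_r^2u=y^{\alpha_2}(u_{yy}-\beta u_y/y)$. It is printed there with $+\beta$.
- Elements of $\mathcal C_w$ are smooth up to the boundary in $(x,r)$, rather than in $(x,y)$.

Both corrections are forced by the identities, used in [N], which make $W^{2,p}_w$ and $\mathcal C_w$ the images of their Neumann versions under a shear. To see this, test the definitions on a function equal to $g(x-rw'/w_{N+1})$ for small $y$.

### Previous proofs

To my knowledge, the only proof covering this range is the one in [N]. It reduces the theorem by changes of variables to the Neumann case, which it quotes from Metafune, Negro and Spina [MNS1].

The proof in [MNS1] takes the Fourier transform in $x$. It dominates the resulting one-dimensional semigroups by Bessel semigroups and extends the heat kernel bounds to complex times. It then proves $\mathcal R$-boundedness of several operator families and applies operator-valued multiplier theorems. It builds on the earlier special cases [MNS2, MNS3, MNS4], the one-dimensional theory [MNS5] and the weighted Sobolev theory [MNS6].

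Real-variable methods allow rough coefficients but cover only part of the range. Dong and Phan [DP] treat $\alpha_1=\alpha_2=0$; see [BD] for systems in divergence form. Dong, Phan and Tran [DPT] treat the Dirichlet problem for $\alpha_1=\alpha_2\in(0,2)$ without singular lower-order terms.

### What is new

The contribution of this paper is the proof. After the changes of variables of [N], which give $\alpha_1=\alpha_2=\alpha$, it rests on two observations.

1. Only the first-order term $y^{\alpha-1}u_y$ needs a boundary estimate. All the other terms are then controlled by constant-coefficient estimates in the whole space.
2. After the tangential Fourier transform, this term is given by a kernel with no singularity on the diagonal (Lemma 3). The scalar multiplier theorem can therefore be applied with the normal variables fixed. Hardy's inequality then gives exactly the stated range of weights.

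We use no $\mathcal R$-boundedness, operator-valued multipliers, heat kernel bounds, special functions or Muckenhoupt weights. No result of the papers above is assumed.

Several ideas are borrowed. The tangential Fourier transform and the sectoriality of the resulting form appear in [MNS1]. Estimating a lower-order term first and then using interior estimates follows Krylov [K]. Applying scalar multipliers with the normal variables fixed is classical in half-space problems; see, for example, [DHP]. The monotone quantity in Lemma 2 comes from the Weyl–Sims theory of Sturm–Liouville equations [Si].

### Standard tools

**(M)** *Marcinkiewicz theorem* [St, Ch. IV, §6]. Let $M$ be smooth on $(\mathbb R\setminus\{0\})^n$, with $|\zeta^j\partial^jM(\zeta)|\le M_0$ for all $j\in\{0,1\}^n$. Then $M$ is a Fourier multiplier on $L^p(\mathbb R^n)$ of norm at most $C_{n,p}M_0$.

**(H)** *Hardy's inequality*, in the form of Young's inequality on the multiplicative group. The operator $g\mapsto\int_0^\infty\psi(y/z)g(z)\,dz/z$ has norm at most $\int_0^\infty|\psi(t)|\,dt/t$ on $L^p(dy/y)$.

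**(S)** *Semigroup facts.* A densely defined operator $L$ whose resolvent exists and satisfies $\|\lambda(\lambda-L)^{-1}\|\le C$ for $\operatorname{Re}\lambda>0$ generates a bounded analytic semigroup [EN, §II.4.a]. Maximal regularity for one time exponent in $(1,\infty)$ implies it for all of them [Do].

When $N=0$, omit $x$ and $\xi$ throughout.

## 2. Reduction to a model operator

**Part (b) follows from part (a).** Multiplication by $y^{-s_1}$ is an isometry from $L^p_{m-s_1p}$ onto $L^p_m$. Conjugation by it replaces $\partial_y$ by $\partial_y-s_1/y$. Hence $y^{s_1}\mathcal Ly^{-s_1}$ has the same form as $\mathcal L$, with $d,c,b$ replaced by
$$
\tilde d=d-2s_1q,\qquad \tilde c=c-2s_1\gamma=\gamma(1+s_2-s_1),\qquad \tilde b=b+cs_1-\gamma s_1(s_1+1)=0 .
$$
Here $\tilde c+\beta\gamma>0$. The condition in (a) for this operator and the exponent $m-s_1p$ is exactly the condition in (b).

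**Reduction of part (a).** In the variables $(x,r)$,
$$
\mathcal L=\text{const}\cdot r^\alpha\Big(\operatorname{Tr}(A\tilde\nabla^2)+\frac{w\cdot\tilde\nabla}{(\beta+1)r}\Big),\qquad \alpha=\frac{\alpha_1}{\beta+1}<2,
$$
with a positive constant. The measure $y^m\,dy$ is a multiple of $r^{m_0}dr$, where $m_0+1=(m+1)/(\beta+1)$.

If $d\neq0$, substitute $u(x,r)=U(x-rd/w_{N+1},r)$. This preserves the measure and turns $w\cdot\tilde\nabla$ into $w_{N+1}\partial_r$. It replaces $A$ by a positive definite matrix with the same corner entry $\gamma$. After dividing by $\gamma$ and changing $x$ linearly, we may assume that the upper left block is the identity.

The coefficient of $r^{-1}\partial_r$ is now $c_0=(c/\gamma+\beta)/(\beta+1)$, and
$$
c_0+1-\alpha=\frac{c/\gamma+1-\alpha_2}{\beta+1}.
$$
So the hypothesis becomes $\alpha^-<(m_0+1)/p<c_0+1-\alpha$.

Rename $r,c_0,m_0$ as $y,c,m$. It remains to prove (a) for
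$$
L=y^\alpha\Big(\Delta_a+\frac cy\partial_y\Big),\qquad \Delta_a=\Delta_x+2a\cdot\nabla_x\partial_y+\partial_y^2,\qquad |a|<1,
$$
under the assumptions
$$
\alpha<2,\qquad \alpha^-<\theta:=\frac{m+1}p<c+1-\alpha .\tag{2}
$$
The substitutions carry the proposed domain and core onto
$$
W=\{u\in W^{2,p}_{\rm loc}:\ u,\ y^{\alpha/2}\nabla u,\ y^\alpha\nabla^2u,\ y^{\alpha-1}u_y\in L^p_m\},
$$
$$
\mathcal C=\{u\in C_c^\infty(\mathbb R^N\times[0,\infty)):\ u_y=0\text{ for small }y\}.
$$
Since $\theta>\alpha^-$, we have $\mathcal C\subset W$. From now on we write
$$
\|u\|^p=\iint|y^\theta u|^p\,dx\,\frac{dy}y,\qquad \nu=1-\frac{\alpha^+}2\in(0,1],\qquad \kappa=c+1-\alpha^+ .
$$
Thus $\|\cdot\|$ is the norm of $L^p_m$. By (2), $\kappa>0$.

## 3. The ordinary differential equation

The Fourier transform in $x$ turns $(\lambda-L)u=f$ into
$$
u''+\Big(\frac cy+B\Big)u'-Vu=-y^{-\alpha}f,\qquad B=2i\,a\cdot\xi,\quad V=\sum_j\xi_j^2+\lambda y^{-\alpha}.\tag{3}
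$$
We allow $\xi$ to be slightly complex, so that Cauchy's estimates will supply the derivative bounds needed in (M).

Fix $\xi_0\in\mathbb R^N\setminus\{0\}$ and $\lambda_0$ with $\operatorname{Re}\lambda_0>0$. Let $(\xi,\lambda)$ range over
$$
\Omega=\{(\xi,\lambda)\in\mathbb C^{N+1}:\ |\xi-\xi_0|<\varepsilon|\xi_0|,\ |\lambda-\lambda_0|<\varepsilon|\lambda_0|\}.
$$
Put $\delta=(1-|a|)/16$. The number $\varepsilon\le\delta/4$ is chosen below and depends only on $a$. In this section, constants $C$ and those implicit in $\asymp$ depend only on $a,c,\alpha$.

Set
$$
k(y)=(|\xi_0|^2+|\lambda_0|y^{-\alpha})^{1/2},\qquad \rho(y)=yk(y),\qquad h(y,s)=\int_y^sk(z)\,dz .
$$
On $\Omega$ we have $|B|\le4k$, $|\operatorname{Re}B|\le2\varepsilon k$ and $|V|\le4k^2$. The function $\rho(y)/y^\nu$ is nondecreasing. Hence $\rho$ increases from $0$ to $\infty$, and
$$
h(0,y)\le\rho(y)/\nu,\qquad h(y,ty)\ge\rho(y)(t^\nu-1)\quad(t\ge1).\tag{4}
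$$

**Lemma 2.** *Equation (3) with $f=0$ has a solution $\phi$, holomorphic in $(\xi,\lambda)\in\Omega$, such that $\phi\to1$ and $y^c\phi'\to0$ as $y\to0$. It has no zeros, and*
$$
\Big|\frac{\phi(y)}{\phi(s)}\Big|\le Ce^{-\delta h(y,s)}\quad(y\le s),\qquad y\Big|\frac{\phi'(y)}{\phi(y)}\Big|\le C\min\big(\rho(y),\rho(y)^2\big).\tag{5}
$$

*Proof.* **Step 1: small $y$.** Consider the Volterra operator
$$
Tg(y)=\int_0^y\int_0^s(z/s)^ce^{B(z-s)}V(z)g(z)\,dz\,ds .
$$
Direct integration gives
$$
\int_0^s(z/s)^ck(z)^2\,dz\le\frac{sk(s)^2}\kappa,\qquad \int_0^ysk(s)^2\,ds\le\frac{\rho(y)^2}{2\nu}.
$$
Where $\rho\le1$, the exponential in $T$ is bounded. There we obtain $|(Tg)'|\le Cyk^2\sup|g|$ and $|Tg|\le C\rho^2\sup|g|$.

Define $y_0$ by $\rho(y_0)=\rho_0$, where $\rho_0=\rho_0(c,\alpha)\le1$ is so small that $T$ has norm at most $1/3$ on $C[0,y_0]$. Then $\phi=\sum_{n\ge0}T^n1$ solves the homogeneous equation, and
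$$
|\phi-1|\le\tfrac12,\qquad |\phi'|\le Cyk^2\qquad\text{on }(0,y_0].\tag{6}
$$
Also $\phi(0)=1$, and $y^c\phi'=O(y^\kappa)$ as $y\to0$. Continue $\phi$ to $(0,\infty)$ as a solution of the linear equation. The series and its continuation are holomorphic in $(\xi,\lambda)$, and they do not depend on the choice of $(\xi_0,\lambda_0)$.

**Step 2: a monotone quantity.** The equation gives
$$
(y^c\phi'\bar\phi)'=y^cF,\qquad F=|\phi'|^2-B\phi'\bar\phi+V|\phi|^2 .
$$
Let $F_0$ be the same expression with $B,V$ evaluated at $(\xi_0,\lambda_0)$. With $S=|\phi'|^2+|\xi_0|^2|\phi|^2$, we can write
$$
F_0=S+R+\lambda_0y^{-\alpha}|\phi|^2,\qquad |R|\le|a|S .
$$
Choose the sign in $\omega=1\pm8i\delta$ so that
$$
\operatorname{Re}(\omega\lambda_0)=\operatorname{Re}\lambda_0+8\delta|\operatorname{Im}\lambda_0|\ge8\delta|\lambda_0| .
$$
We also have $\operatorname{Re}(\omega(S+R))\ge(1-|a|-8\delta)S=8\delta S$. Therefore $\operatorname{Re}(\omega F_0)\ge8\delta(|\phi'|^2+k^2|\phi|^2)$.

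Since $|F-F_0|\le C\varepsilon(|\phi'|^2+k^2|\phi|^2)$ with an absolute constant, we can fix $\varepsilon$ so that the same bound holds for $F$, with $4\delta$ in place of $8\delta$. Put
$$
J=\operatorname{Re}(\omega y^c\phi'\bar\phi),\qquad G=y^c\big(k^{-1}|\phi'|^2+k|\phi|^2\big).
$$
As $|\omega|\le 2$, we obtain
$$
J(0+)=0,\qquad J'\ge4\delta kG,\qquad J\le2y^c|\phi\phi'|\le G .\tag{7}
$$

**Step 3: large $y$.** On $[y_0,\infty)$ we have $1/y\le k/\rho_0$. Hence $|k'|\le Ck^2$ and, by the equation, $|\phi''|\le C(k|\phi'|+k^2|\phi|)$. Differentiating $G$ gives
$$
G'\le CkG\le CJ'\qquad\text{on }[y_0,\infty).
$$
At $y_0$, estimates (6) and (7) give
$$
G(y_0)\le Cy_0^ck(y_0),\qquad J(y_0)\ge\delta\int_0^{y_0}z^ck^2\,dz\ge C^{-1}y_0^ck(y_0).
$$
Integrating, we find $G\le CJ$ on $[y_0,\infty)$. By (7), it follows that $0<J\asymp y^c|\phi\phi'|\asymp G$ there. Thus $\phi$ has no zeros, and
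$$
|\phi'|\asymp k|\phi|,\qquad J\asymp y^ck|\phi|^2\qquad\text{on }[y_0,\infty).
$$
Together with (6), this proves the second bound in (5).

By (7), $J'\ge4\delta kJ$. So for $y_0\le y\le s$,
$$
\Big|\frac{\phi(y)}{\phi(s)}\Big|^2\le C\,\frac{s^ck(s)}{y^ck(y)}\,\frac{J(y)}{J(s)}\le C(s/y)^{|c|+|\alpha|}e^{-4\delta h(y,s)}\le Ce^{-2\delta h(y,s)} .
$$
The last step uses (4) and $\rho(y)\ge\rho_0$. Finally, $|\phi|\asymp1$ on $(0,y_0]$ and $h(0,y_0)\le1/\nu$. So the bound extends to all $0<y\le s$. ∎

### The solution formula

For $z\le s$ put $E(z,s)=e^{B(z-s)}\phi(z)/\phi(s)$. Since $|\operatorname{Re}B|\le\delta k/2$, Lemma 2 gives
$$
|E(z,s)|\le Ce^{-\delta h(z,s)/2}.\tag{8}
$$
Equation (3) is equivalent to
$$
\big(e^{By}y^c\phi^2(u/\phi)'\big)'=-e^{By}y^{c-\alpha}\phi f .
$$
Let $u\in C_c^\infty[0,\infty)$ be constant near $0$, and define $f$ by (3). Then $z^{c-\alpha}f(z)=O(z^{\kappa-1})$ as $z\to0$, so this function is integrable. Also $y^c\phi^2(u/\phi)'\to0$ as $y\to0$. Integrating first from $0$ and then from $\infty$ gives
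$$
u(y)=\int_y^\infty\frac{\phi(y)}{\phi(s)}\,s^{-c}\int_0^sE(z,s)f(z)z^{c-\alpha}\,dz\,ds,\tag{9}
$$
$$
u'(y)=\frac{\phi'(y)}{\phi(y)}u(y)-y^{-c}\int_0^yE(z,y)f(z)z^{c-\alpha}\,dz .\tag{10}
$$
Conversely, for $f\in C_c^\infty(0,\infty)$ the integral (9) converges by (4), (5) and (8). It defines a solution of (3) that satisfies (10).

Insert (9) into (10) and change the order of integration, which the next proof justifies. We get
$$
y^cu'(y)=\int_0^\infty K(y,z)f(z)z^{c-\alpha}\,dz,\tag{11}
$$
where
$$
K(y,z)=-\mathbf 1_{z<y}E(z,y)+\frac{\phi'(y)}{\phi(y)}\int_{\max(y,z)}^\infty\frac{\phi(y)}{\phi(s)}\Big(\frac ys\Big)^cE(z,s)\,ds .
$$

**Lemma 3.** *The kernel $K(y,z)$ is holomorphic in $(\xi,\lambda)\in\Omega$, and*
$$
|K(y,z)|\le C\min(1,y/z)^\kappa .
$$

*Proof.* The first term is bounded by (8), and it vanishes for $z>y$.

In the second term put $s=ty$ and $\rho=\rho(y)$. On the range of integration $t\ge\max(1,z/y)$, so
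$$
t^{-c}=t^{-\kappa}t^{2\nu-1}\le\min(1,y/z)^\kappa\, t^{2\nu-1}.
$$
By (4), (5) and (8), the second term is at most $C\min(1,y/z)^\kappa$ times
$$
\min(\rho,\rho^2)\int_1^\infty t^{2\nu-1}e^{-\delta\rho(t^\nu-1)}\,dt=\frac{\min(\rho,\rho^2)}\nu\Big(\frac1{\delta\rho}+\frac1{\delta^2\rho^2}\Big)\le C .
$$
The majorant of the integrand is uniform on $\Omega$, so $K$ is holomorphic. ∎

## 4. The a priori estimate

We treat the resolvent and the parabolic problem together. Consider either of the following cases.

- $P=\lambda$ with $\operatorname{Re}\lambda>0$, $u\in\mathcal C$, and $X=L^p(\mathbb R^N)$.
- $P=\sigma+\partial_t$ with $\sigma>0$, $u\in C_c^\infty(\mathbb R)\otimes\mathcal C$, and $X=L^p(\mathbb R_t\times\mathbb R^N)$.

In the second case all norms include integration over $t\in\mathbb R$. We then also take the Fourier transform in $t$, so that $P$ has symbol $\lambda=\sigma+i\tau$.

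**Proposition 4.** *Let $f=(P-L)u$. With $C$ independent of $u$, $\lambda$ and $\sigma$,*
$$
\|Pu\|+\|y^\alpha\nabla^2u\|+\|y^{\alpha-1}u_y\|\le C\|f\| .\tag{12}
$$

*Proof.* **Step 1: the first-order term.** The Fourier transform of $u$ in $x$, or in $(t,x)$, satisfies (3) and hence (11).

The set $\Omega$ contains a polydisc about $(\xi_0,\lambda_0)$ with radii comparable to $|\xi_0|$ and $|\lambda_0|$. The centre is arbitrary, and $|\xi_j|\le|\xi|$, $|\tau|\le|\lambda|$. So Lemma 3 and Cauchy's estimates show that, for fixed $y,z$, the symbol $K(y,z)$ satisfies (M) with $M_0=C\min(1,y/z)^\kappa$. By Minkowski's inequality,
$$
y^c\|u_y(\cdot,y)\|_X\le C\int_0^\infty\min(1,y/z)^\kappa\,\|f(\cdot,z)\|_X\,z^{c-\alpha}\,dz .
$$
With $\eta=c+1-\alpha-\theta$, this reads
$$
y^{\theta+\alpha-1}\|u_y(\cdot,y)\|_X\le C\int_0^\infty(y/z)^{-\eta}\min(1,y/z)^\kappa\;z^\theta\|f(\cdot,z)\|_X\,\frac{dz}z .
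$$
The condition on $\theta$ in (2) says exactly that $0<\eta<\kappa$. Hence (H) gives
$$
\|y^{\alpha-1}u_y\|\le C\|f\| .\tag{13}
$$

**Step 2: tangential derivatives.** For each fixed $y$,
$$
(P-y^\alpha\Delta_x)u=f+y^\alpha(2a\cdot\nabla_xu_y+u_{yy})+cy^{\alpha-1}u_y .
$$
We have $|\lambda+y^\alpha|\xi|^2|\ge(|\lambda|+y^\alpha|\xi|^2)/\sqrt2$. Therefore the symbols
$$
\frac{\lambda}{\lambda+y^\alpha|\xi|^2},\qquad \frac{y^\alpha\xi_i\xi_j}{\lambda+y^\alpha|\xi|^2}
$$
satisfy (M) with uniform constants. Integrating in $y$ and using (13), we get
$$
\|Pu\|+\|y^\alpha\nabla^2u\|\le C\big(\|f\|+\|y^\alpha\nabla u_y\|\big).\tag{14}
$$

**Step 3: the gradient of $u_y$.** We freeze the coefficient $y^\alpha$ on thin slabs. Let $0<\mu\le1/4$, $s>0$ and $\ell=\mu s$. Put $I=(s-\ell,s+\ell)$ and $I^*=(s-2\ell,s+2\ell)$. Choose $\chi\in C_c^\infty(I^*)$ with $\chi=1$ on $I$ and $|\chi^{(j)}|\le C\ell^{-j}$ for $j\le2$. The constants below do not depend on $s$ or $\mu$.

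Set $H=s^{-\alpha}P-\Delta_a$, $g=Hu$ and $v=u_y$. Then $Hv=g_y$. So, in the whole space,
$$
(H+\ell^{-2})(\chi v)=\partial_y(\chi g)-2(a\cdot\nabla_x+\partial_y)(\chi'v)-\chi'g+(\chi''+\ell^{-2}\chi)v .
$$
Let $\zeta$ be the variable dual to $(x,y)$. Since $|a|<1$, the symbol $\Lambda$ of $H+\ell^{-2}$ satisfies
$$
|\Lambda|\ge C^{-1}\big(s^{-\alpha}|\lambda|+|\zeta|^2+\ell^{-2}\big).
$$
Thus $\zeta_i\zeta_j/\Lambda$ and $\ell^{-1}\zeta_i/\Lambda$ satisfy (M) with uniform constants. Write $\|\cdot\|_I$ for the unweighted $L^p$ norm on the slab $\{y\in I\}$. We obtain
$$
\|\nabla u_y\|_I\le C\big(\|g\|_{I^*}+\ell^{-1}\|u_y\|_{I^*}\big).\tag{15}
$$
On $I^*$ we have $y\asymp s$ and
$$
s^\alpha g=f+(y^\alpha-s^\alpha)\Delta_au+cy^{\alpha-1}u_y,\qquad |y^\alpha-s^\alpha|\le C\mu y^\alpha .
$$
Multiply (15) by $s^{\alpha+m/p}$, take $p$-th powers and sum over $s=(1+\mu)^j$, $j\in\mathbb Z$. The intervals $I$ cover $(0,\infty)$, and the overlap of the intervals $I^*$ is bounded independently of $\mu$. Therefore
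$$
\|y^\alpha\nabla u_y\|\le C\big(\|f\|+\mu\|y^\alpha\nabla^2u\|+\mu^{-1}\|y^{\alpha-1}u_y\|\big).
$$
Insert this into (14). Fix $\mu$ small enough to absorb $\|y^\alpha\nabla^2u\|$, which is finite because $\mathcal C\subset W$. Then (13) gives (12). ∎

## 5. Proof of the theorem

We need two elementary facts about $W$.

**Lemma 5.** *The set $\mathcal C$ is dense in $W$. Moreover, for $u\in W$,*
$$
\|y^{\alpha/2}\nabla u\|\le C\big(\|u\|+\|y^\alpha\nabla^2u\|+\|y^{\alpha-1}u_y\|\big).\tag{16}
$$

*Proof.* On an interval of length $\ell$ we have the standard inequality $\ell\|g'\|_p\le C(\|g\|_p+\ell^2\|g''\|_p)$. Applying it in each $x_i$ with $\ell=y^{\alpha/2}$ bounds $y^{\alpha/2}\nabla_xu$.

To bound $y^{\alpha/2}u_y$ on $\{y\ge1\}$, apply it on the intervals $[y_j,y_{j+1}]$, where $y_1=1$ and $y_{j+1}=y_j+y_j^{\alpha/2}\le2y_j$. On $\{y\le1\}$, use $y^{\alpha/2}\le y^{\alpha-1}$. This proves (16).

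For density, let $u\in W$. Fix a smooth function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $\chi(y/R)u\to u$ in $W$ as $R\to\infty$, because the terms containing derivatives of $\chi$ have norm $O(R^{\alpha/2-1})\|u\|_W$. Mollifications in $x$ also converge in $W$. We may therefore assume that $u$ vanishes for large $y$ and that $[u_y]<\infty$, where
$$
[v]=\|y^\alpha v_y\|+\sum_{|j|\le2}\|y^{\alpha-1}\partial_x^jv\| .
$$

We claim that every function $g$ that vanishes for $y\ge R$ and has $[g_y]<\infty$ satisfies
$$
\|g\|_W\le C_R[g_y].\tag{17}
$$
The terms of $\|g\|_W$ that contain a $y$-derivative are bounded directly. For the others, let $|j|\le2$ and $n=|j|\alpha/2$. Then $\theta+n>0$ and $n+1\ge\alpha-1$. Applying (H) to $\partial_x^jg=-\int_y^\infty\partial_x^jg_y$ gives
$$
\|y^n\partial_x^jg\|\le C\|y^{n+1}\partial_x^jg_y\|\le C_R[g_y].
$$
This proves (17).

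As $i\to\infty$, the functions $\chi(|x|/i)(1-\chi(iy))u_y$ tend to $u_y$ in the norm $[\,\cdot\,]$. This follows from dominated convergence and the bound $|i\chi'(iy)|\le Cy^{-1}\mathbf 1_{y\le2/i}$. Mollifying them, we find $v_i\in C_c^\infty(\mathbb R^{N+1}_+)$, supported in a fixed strip $\{y\le R\}$, with $[v_i-u_y]\to0$. The functions $-\int_y^\infty v_i(x,z)\,dz$ lie in $\mathcal C$, and they tend to $u$ in $W$ by (17). ∎

**The resolvent estimate.** The operator $L:W\to L^p_m$ is bounded. Let $\operatorname{Re}\lambda>0$. By Lemma 5, estimate (12) with $P=\lambda$ holds on all of $W$, and
$$
|\lambda|\,\|u\|\le C\|(\lambda-L)u\|,\qquad \|u\|_W\le C_\lambda\|(\lambda-L)u\| .\tag{18}
$$
Thus $\lambda-L:W\to L^p_m$ is injective and has closed range.

**Surjectivity.** Consider products $f_1(x)f_2(y)$ with $\hat f_1\in C_c^\infty(\mathbb R^N\setminus\{0\})$ and $f_2\in C_c^\infty(0,\infty)$. They span a dense subspace of $L^p_m$, so it suffices to show that they lie in the range.

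Let $U(\xi,y)$ be given by (9) with $f=f_2$, and define $u$ by $\hat u=\hat f_1U$. Then $(\lambda-L)u=f_1f_2$. We check that $u\in W$.

- As $y\to\infty$, $U$ decays faster than any power of $y$, by (4), (5) and (8). So do $U'$ and $U''$, by (10) and (3).
- As $y\to0$, $U$ is bounded, because the inner integral in (9) vanishes for small $s$. Then (10), (5) and (3) give $|U'|/y+|U''|=O(k^2)=O(y^{-\alpha^+})$.

These bounds are uniform for $\xi$ in a complex neighbourhood of $\operatorname{supp}\hat f_1$. By Cauchy's estimates they also hold for all $\xi$-derivatives. Inverting the Fourier transform gives, for every $n$,
$$
|u|+y^{\alpha/2}|\nabla u|+y^\alpha|\nabla^2u|+y^{\alpha-1}|u_y|\le C_n\,y^{-\alpha^-}(1+|x|+y)^{-n}.
$$
Since $\theta>\alpha^-$, it follows that $u\in W$.

**Generation, domain and core.** We have shown that $\lambda-L:W\to L^p_m$ is an isomorphism for $\operatorname{Re}\lambda>0$. By (18) and (S), $L$ with domain $W$ generates a bounded analytic semigroup. Its graph norm is equivalent to the norm of $W$, so $\mathcal C$ is a core by Lemma 5. Letting $\lambda\downarrow0$ in (12) gives (1).

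**Maximal regularity.** By Lemma 5, $C_c^\infty(\mathbb R)\otimes\mathcal C$ is dense in $W^{1,p}(\mathbb R;W)$. Hence (12) with $P=\sigma+\partial_t$ holds on that space.

Let $f\in C_c^\infty((0,\infty);W)$, extended by zero. For $\sigma\ge0$ put
$$
u_\sigma(t)=\int_0^\infty e^{-\sigma s}e^{sL}f(t-s)\,ds .
$$
Then $(\sigma+\partial_t-L)u_\sigma=f$, and $u_0$ is the mild solution with zero initial value. The semigroup is bounded on $W=D(L)$, so $u_\sigma\in W^{1,p}(\mathbb R;W)$ for $\sigma>0$. By (12), $\|Lu_\sigma\|\le C\|f\|$ uniformly in $\sigma>0$.

As $\sigma\downarrow0$, $u_\sigma(t)\to u_0(t)$ in $W$ for every $t$. Fatou's lemma and the equation give
$$
\|\partial_tu_0\|_{L^p(0,\infty;L^p_m)}+\|Lu_0\|_{L^p(0,\infty;L^p_m)}\le C\|f\|_{L^p(0,\infty;L^p_m)} .
$$
By density and the closedness of $L$, this extends to every $f\in L^p(0,\infty;L^p_m)$. This is maximal regularity with time exponent $p$, and (S) gives every other exponent.

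This proves part (a) for the model operator. By Section 2, Theorem 1 follows. ∎
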